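\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\tschub}{\widetilde{\mathfrak S}}
\newcommand{\schub}{\mathfrak S}

\title{A short proof of positivity for twisted Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liu's theorem that twisted Schubert polynomials are monomial positive, including his formula for them as a sum over chains in Bruhat order and its double version. The proof rests on one identity: conjugating $x_1\cdots x_k$ by a product of the operators $s_i+\del_i$ gives a product of $k$ explicit factors with no minus signs.
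\end{abstract}

\maketitle

\section{Introduction}

Adding the simple transposition $s_i$ to the divided difference operator $\del_i$ gives an operator $T_i=s_i+\del_i$ on $\CC[x_1,\dots,x_n]$, and $s_i\mapsto T_i$ extends to a representation $w\mapsto T_w$ of the symmetric group. This representation appears in the theory of the degenerate affine Hecke algebra \cite{Drinfeld, Lusztig} and, up to signs, in the computation of Chern--Schwartz--MacPherson (CSM) classes of Schubert cells \cite{AluffiMihalcea}. The orbit of $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ consists of the twisted Schubert polynomials $\tschub_w$. Liu \cite{Liu} proved that these have nonnegative coefficients, which count certain chains in Bruhat order.

Liu's proof expands $T_w$ into twisted skew divided difference operators and derives a Leibniz rule for them. It then establishes a positive subword formula for these operators, and evaluates that formula on elementary symmetric polynomials using a specially chosen reduced word. Positivity can also be read off from the lattice model of Brubaker et al.\ \cite{Brubaker}, at the parameters $(\alpha,\beta,\gamma)=(-1,-1,1)$. That route depends on a Yang--Baxter equation, which is proved by reduction to a large finite computation.

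In this paper, we derive Liu's formula (Theorem~\ref{thm:positive}) and its double version (Theorem~\ref{thm:double}) from the operator identity
\[
T_w\,x_1\cdots x_k\,T_w^{-1}=\prod_{c\in C}\Bigl(x_c+\sum_{d<c,\ d\notin C}T_{(d\;c)}\Bigr),
\qquad C=\{w(1),\dots,w(k)\},
\]
in which $c$ increases from left to right. The identity is checked one factor at a time from $T_ix_iT_i=x_{i+1}+T_i$. Multiplying out the right side produces each step of Liu's chains exactly once. No skew operators, reduced words, or Yang--Baxter equations are needed, and we assume only elementary facts about permutations.

Two ingredients are taken from \cite{Liu}: the splitting of $x_1^{n-1}\cdots x_{n-1}$ into the factors $x_1\cdots x_k$, and the description of the chains by cycles, which we reprove in Lemma~\ref{lem:sorted}. Sorting a chain by its labels is familiar from the Pieri rules in \cite{FGX, Sottile}. Moving polynomials past $T_w$ in an affine Hecke algebra is also an established technique; see \cite{Bhattacharya, Ram} for Hall--Littlewood polynomials and \cite{MNS} for Chevalley formulas. The closest instance we know is due to Fan, Guo, Su, and Xiong \cite{FGSX}, who use it to write Pieri rules on Grassmannians, including one for CSM classes, as ordered products of ribbon operators on partitions. Finally, the sums in our identity are truncations of the Jucys--Murphy elements \cite{Jucys, Murphy}. Our contribution is the explicit product above and its use in place of the skew operators.

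We fix notation in \S2. The product formula is proved and expanded in \S3, and Liu's formulas are deduced in \S4. A few comments on the scope of the method appear in \S5.

\section{Background}

This section recalls the chains and the operators that appear in the statement of the main theorem. Its contents are known, but we include proofs.

\subsection{The symmetric group}

Write $[n]=\{1,\dots,n\}$. In $S_n$, let $s_{ab}$ be the transposition $(a\;b)$, let $s_i=s_{i,i+1}$, and let $w_0$ be the longest element. Permutations are composed as functions, so $us_{ab}$ is obtained from $u$ by exchanging the entries in positions $a$ and $b$. For $a<b$, this exchange raises the length $\ell$ exactly when it leaves the larger of the two entries in position $a$.

Fix $1\le k<n$. A \emph{$k$-factorization} from $v$ to $w$ is an expression
\[w=v\,s_{a_1b_1}\cdots s_{a_mb_m}\qquad(m\ge 0)\]
in which $a_j\le k<b_j$ for all $j$ and no two of the $a_j$ are equal. Following \cite[\S3.3]{Liu}, we say that \emph{$A_k(v,w)$ exists} if some $k$-factorization satisfies
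\[\ell(v)<\ell(vs_{a_1b_1})<\cdots<\ell(vs_{a_1b_1}\cdots s_{a_mb_m}),\tag{$\dagger$}\]
and in that case we put $A_k(v,w)=\{a_1,\dots,a_m\}$. We call a $k$-factorization \emph{sorted} if
\[w(a_1)>\cdots>w(a_m)\qquad\text{and}\qquad w(a_j)>w(b_j)\text{ for all }j.\tag{$*$}\]

\begin{lemma}\label{lem:sorted}
All $k$-factorizations from $v$ to $w$ use the same set of transpositions. In particular, $A_k(v,w)$ is well defined, and at most one of them is sorted. A sorted one exists if and only if $A_k(v,w)$ exists.
\end{lemma}

\begin{proof}
In a $k$-factorization, transpositions with different $b_j$ are disjoint. Given $b>k$, let $s_{p_1b},\dots,s_{p_rb}$ be the transpositions involving $b$, in order of appearance. Their product $(b\;p_r\;\cdots\;p_1)$ is a cycle of $v^{-1}w$. Thus the pairs $(a_j,b_j)$ are the pairs $a\le k<b$ that share a cycle of $v^{-1}w$, which proves the first claim.

Set $p_{r+1}=b$. The step $s_{p_hb}$ leaves the entry $w(p_h)$ in position $p_h$ and the entry $w(p_{h+1})$ in position $b$. Hence $(\dagger)$ says that
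\[w(p_1)>\cdots>w(p_r)>w(b)\qquad\text{for every }b>k.\]
These inequalities follow from $(*)$. Conversely, if they hold, then arranging the transpositions in decreasing order of $w(a_j)$ only moves disjoint transpositions past each other, and it yields a sorted $k$-factorization.
\end{proof}

\subsection{Divided difference operators}

All operators act on $\CC[x_1,\dots,x_n,y_1,\dots,y_n]$, where $S_n$ permutes the $x$-variables and fixes the $y$-variables. Let
\[\del_i=\frac{1-s_i}{x_i-x_{i+1}},\qquad T_i=s_i+\del_i.\]
In a product of operators, a polynomial stands for multiplication by that polynomial. The result of applying an operator $T$ to $f$ is written $T(f)$.

\begin{prop}\label{prop:relations}
The operators $T_i$ have the following properties.
\begin{enumerate}
\item[(a)] $T_i(1)=1$, and $T_i$ commutes with every polynomial symmetric in $x_i$ and $x_{i+1}$.
\item[(b)] $T_ix_i=x_{i+1}T_i+1$ and $T_ix_{i+1}=x_iT_i-1$.
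\item[(c)] The map $s_i\mapsto T_i$ extends to a representation $w\mapsto T_w$ of $S_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (a) and (b) are immediate from the definition. For (c), we check the Coxeter relations. Since $s_i\del_i=\del_i=-\del_is_i$ and $\del_i^2=0$, we have $T_i^2=1$. If $|i-j|>1$, then $T_i$ and $T_j$ involve disjoint variables, so they commute. If $U$ is either $T_iT_{i+1}T_i$ or $T_{i+1}T_iT_{i+1}$, then (a) and (b) give
\[Ux_i=x_{i+2}U+1+T_iT_{i+1},\qquad Ux_{i+2}=x_iU-1-T_{i+1}T_i.\]
The difference $D$ of these two operators therefore satisfies $Dx_i=x_{i+2}D$ and $Dx_{i+2}=x_iD$. It also commutes with $x_i+x_{i+1}+x_{i+2}$ and with every variable other than these three. Hence $D(f)=s_{i,i+2}(f)\cdot D(1)=0$ for all $f$.
\end{proof}

\section{Twisted operators}

In this section, we move $T_w$ past the polynomial
\[P_k=(x_1-z)(x_2-z)\cdots(x_k-z).\]
Here $1\le k<n$, and $z$ is either $0$ or one of the $y$-variables, so it commutes with every $T_w$.

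\subsection{A product formula}

Write $t_{ab}=T_{s_{ab}}$. Proposition~\ref{prop:relations} gives
\begin{equation}\label{eq:conj}
T_ix_iT_i=x_{i+1}+t_{i,i+1},\qquad T_w\,t_{ab}\,T_w^{-1}=t_{w(a)w(b)}.
\end{equation}
For $C\subset[n]$ and $c\in C$, define
\[X_c^C=x_c-z+\sum_{d<c,\ d\notin C}t_{dc}.\]

\begin{thm}\label{thm:product}
Let $w\in S_n$, and let $C=w([k])=\{c_1<\cdots<c_k\}$. Then
\[T_wP_kT_w^{-1}=X_{c_1}^CX_{c_2}^C\cdots X_{c_k}^C.\]
\end{thm}

\begin{ex}
Take $k=2$ and $z=0$. Conjugating successively by $T_2$, $T_1$, and $T_3$ gives
\[x_1x_2\ \mapsto\ x_1(x_3+t_{23})\ \mapsto\ (x_2+t_{12})(x_3+t_{13})\ \mapsto\ (x_2+t_{12})(x_4+t_{14}+t_{34}).\]
These are the products for $C=\{1,2\}$, $\{1,3\}$, $\{2,3\}$, and $\{2,4\}$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
We use induction on $c_1+\cdots+c_k$. If $C=[k]$, then the right side is $P_k$. So is the left side, since $w$ is a product of $s_j$ with $j\ne k$, and these $T_j$ commute with $P_k$.

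Otherwise, choose $i\notin C$ with $i+1\in C$, and let $B=s_i(C)$. By induction, the theorem holds for $s_iw$ and $B$. The bijection $s_i\colon B\to C$ preserves order, so it suffices to show that
\[T_iX_c^BT_i=X^C_{s_i(c)}\qquad\text{for all }c\in B.\]
If $c\ne i$, then $c\notin\{i,i+1\}$. In this case $T_i$ commutes with $x_c$, and $s_i$ fixes $c$ and carries $[c-1]\setminus B$ onto $[c-1]\setminus C$, so the claim follows from \eqref{eq:conj}. If $c=i$, then \eqref{eq:conj} gives
\[T_iX_i^BT_i=x_{i+1}-z+t_{i,i+1}+\sum_{d<i,\ d\notin C}t_{d,i+1}=X^C_{i+1}.\qedhere\]
\end{proof}

\subsection{Positivity}

It remains to multiply out the product. The resulting rule is the one that Liu obtains by combining his Leibniz rule with the action of the skew operators on elementary symmetric polynomials \cite[\S3]{Liu}.

\begin{cor}\label{cor:expand}
For every $w\in S_n$,
\[T_wP_k=\sum_v\Bigl(\prod_{j\in[k]\setminus A_k(v,w)}(x_{v(j)}-z)\Bigr)T_v,\]
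summed over those $v\in S_n$ for which $A_k(v,w)$ exists.
\end{cor}

\begin{proof}
Expand $T_wP_k=X^C_{c_1}\cdots X^C_{c_k}T_w$. For each $a\le k$, we select from the factor $X^C_{w(a)}$ either $x_{w(a)}-z$ or one operator $t_{w(b)w(a)}$ with $b>k$ and $w(b)<w(a)$. List the selected pairs as $(a_1,b_1),\dots,(a_m,b_m)$ in decreasing order of $w(a_j)$, that is, from right to left. The terms of the expansion are then indexed by all lists with $a_j\le k<b_j$ that satisfy $(*)$.

Any operator $t_{dc'}$ to the left of $x_c-z$ has $d<c'<c$. It is therefore a product of operators among $T_1,\dots,T_{c-2}$, and it commutes with $x_c$. Moving the polynomials to the left and using \eqref{eq:conj}, we find that the term indexed by our list is
\[\Bigl(\prod_{j\in[k]\setminus\{a_1,\dots,a_m\}}(x_{w(j)}-z)\Bigr)T_v,\qquad v=w\,s_{a_mb_m}\cdots s_{a_1b_1}.\]
Thus there is one term for each sorted $k$-factorization ending at $w$. By Lemma~\ref{lem:sorted}, a given $v$ occurs once if $A_k(v,w)$ exists, in which case $\{a_1,\dots,a_m\}=A_k(v,w)$, and otherwise it does not occur. Finally, $w(j)=v(j)$ for each $j$ in the product.
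\end{proof}

\section{Twisted Schubert polynomials}

We now obtain both of Liu's formulas by applying Corollary~\ref{cor:expand} repeatedly.

\subsection{Definition}

For $w\in S_n$, the \emph{twisted Schubert polynomial} and its double version are defined in \cite{Liu} as
\[\tschub_w=T_{w^{-1}w_0}\bigl(x_1^{n-1}x_2^{n-2}\cdots x_{n-1}\bigr),\qquad
\tschub_w(x,y)=T_{w^{-1}w_0}\Bigl(\prod_{i+j\le n}(x_i-y_j)\Bigr).\]
Let $\mathcal C(w)$ be the set of sequences $(u_1,\dots,u_n)$ in $S_n$ such that $u_n=w^{-1}w_0$ and $A_k=A_k(u_k,u_{k+1})$ exists for each $1\le k<n$.

\subsection{Monomial positivity}

The following is the main theorem of \cite{Liu}.

\begin{thm}[{\cite[\S4.2]{Liu}}]\label{thm:positive}
Every $w\in S_n$ satisfies
\[\tschub_w=\sum_{(u_1,\dots,u_n)\in\mathcal C(w)}\ \prod_{k=1}^{n-1}\ \prod_{j\in[k]\setminus A_k}x_{u_k(j)}.\]
Consequently, the coefficient of each monomial in $\tschub_w$ is a nonnegative integer.
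\end{thm}

\begin{proof}
Take $z=0$, so that $\tschub_w$ is the result of applying the operator $T_{u_n}P_{n-1}\cdots P_2P_1$ to $1$. For $k=n-1,\dots,1$ in turn, use Corollary~\ref{cor:expand} to replace $T_{u_{k+1}}P_k$ by a sum over $u_k$. This gives
\[T_{u_n}P_{n-1}\cdots P_1=\sum_{(u_1,\dots,u_n)\in\mathcal C(w)}\Bigl(\prod_{k=1}^{n-1}\ \prod_{j\in[k]\setminus A_k}x_{u_k(j)}\Bigr)T_{u_1}.\]
Now apply both sides to $1$ and use $T_{u_1}(1)=1$.
\end{proof}

\begin{ex}
Take $n=3$ and $w=123$, so $u_3=321$. Theorem~\ref{thm:product} with $k=2$ gives
\[T_{321}\,x_1x_2=(x_2+t_{12})(x_3+t_{13})T_{321}=x_2x_3T_{321}+x_3T_{312}+x_2T_{123}+T_{213},\]
and with $k=1$ it gives $T_u(x_1)=x_{u(1)}+u(1)-1$. Therefore
\[\tschub_{123}=x_2x_3(x_3+2)+x_3(x_3+2)+x_2x_1+(x_2+1),\]
in agreement with the nine chains listed in \cite[\S4.2]{Liu}.
\end{ex}

\subsection{Double polynomials}

The second set of variables only changes the choice of $z$.

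\begin{thm}[{\cite[\S4.4]{Liu}}]\label{thm:double}
Every $w\in S_n$ satisfies
\[\tschub_w(x,y)=\sum_{(u_1,\dots,u_n)\in\mathcal C(w)}\ \prod_{k=1}^{n-1}\ \prod_{j\in[k]\setminus A_k}(x_{u_k(j)}-y_{n-k}).\]
Consequently, $\tschub_w(x,y)$ is a sum of products of differences $x_i-y_j$.
\end{thm}

\begin{proof}
Take $z=y_{n-k}$ in the definition of $P_k$. Then $P_{n-1}\cdots P_1=\prod_{i+j\le n}(x_i-y_j)$, and the proof of Theorem~\ref{thm:positive} applies with $x_{u_k(j)}-y_{n-k}$ in place of $x_{u_k(j)}$.
\end{proof}

\section{Conclusion}

The proof shows why no signs appear in $\tschub_w$, even though $T_i(x_{i+1})=x_i-1$. Because $P_k$ is symmetric in $x_1,\dots,x_k$, its conjugate by $T_w$ depends only on the set $w([k])$. Every such set is reached from $[k]$ by raising one element at a time into a vacant position. Along the way $T_i$ is moved past $x_i$, but never past $x_{i+1}$.

Comparing coefficients of $z$ in Corollary~\ref{cor:expand} gives a positive rule for moving $T_w$ past any elementary symmetric polynomial $e_m(x_1,\dots,x_k)$. Hence $T_w$ sends any product of these polynomials to a monomial positive polynomial, as also follows from \cite{Liu}. Liu asks whether the same holds for every Schubert polynomial $\schub_v$, and our argument does not decide this. Nor does it reprove the positivity of the skew operators or the localization formula in \cite{Liu}, which are of independent interest.

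\begin{thebibliography}{99}

\bibitem{AluffiMihalcea}
P. Aluffi and L. C. Mihalcea.
Chern--Schwartz--MacPherson classes for Schubert cells in flag manifolds.
\emph{Compos. Math.}, 152:2603--2625, 2016.

\bibitem{Bhattacharya}
A. Bhattacharya.
The monomial expansion formula for Hall--Littlewood $P$-polynomials.
arXiv:2407.14652.

\bibitem{Brubaker}
B. Brubaker, A. S. Dasher, M. Hu, N. Jain, Y. Li, Y. Lin, M. Mihaila, V. Tran, and I. D. \"Unel.
Kirillov's conjecture on Hecke--Grothendieck polynomials.
arXiv:2410.07960.

\bibitem{Drinfeld}
V. G. Drinfeld.
Degenerate affine Hecke algebras and Yangians.
\emph{Funct. Anal. Appl.}, 20:58--60, 1986.

\bibitem{FGSX}
N. J. Y. Fan, P. L. Guo, C. Su, and R. Xiong.
A Pieri type formula for motivic Chern classes of Schubert cells in Grassmannians.
arXiv:2402.04500.

\bibitem{FGX}
N. J. Y. Fan, P. L. Guo, and R. Xiong.
Pieri and Murnaghan--Nakayama type rules for Chern classes of Schubert cells.
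arXiv:2211.06802.

\bibitem{Jucys}
A.-A. A. Jucys.
Symmetric polynomials and the center of the symmetric group ring.
\emph{Rep. Math. Phys.}, 5:107--112, 1974.

\bibitem{Liu}
R. I. Liu.
Twisted Schubert polynomials.
\emph{Selecta Math. (N.S.)}, 28, 2022. Section numbers refer to arXiv:1905.12839.

\bibitem{Lusztig}
G. Lusztig.
Affine Hecke algebras and their graded version.
\emph{J. Amer. Math. Soc.}, 2:599--635, 1989.

\bibitem{MNS}
L. C. Mihalcea, H. Naruse, and C. Su.
Chevalley formulae for the motivic Chern classes of Schubert cells and for the stable envelopes.
arXiv:2312.17200.

\bibitem{Murphy}
G. E. Murphy.
A new construction of Young's seminormal representation of the symmetric groups.
\emph{J. Algebra}, 69:287--297, 1981.

\bibitem{Ram}
A. Ram.
Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux.
arXiv:math/0601343.

\bibitem{Sottile}
F. Sottile.
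Pieri's formula for flag manifolds and Schubert polynomials.
\emph{Ann. Inst. Fourier (Grenoble)}, 46:89--110, 1996.

\end{thebibliography}

\end{document}
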